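\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Bes}{\mathrm{Bes}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the hard-to-soft edge transition expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By applying Taylor's theorem to a Mellin--Barnes integral, we give a short proof of the theorem of Yao and Zhang that expands the Bessel kernel of large order around the Airy kernel. The finite rank of all correction terms, conjectured by Bornemann, follows from a unitarity relation.
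\end{abstract}

\section{Introduction and statement of results}
The subject of this paper is the hard-to-soft edge transition of random matrix theory \cite{BF03}. Its standard example is the Laguerre unitary ensemble with parameter $\nu$. For fixed $\nu$ and large dimension, the rescaled eigenvalues near the origin form a determinantal point process with the Bessel kernel \cite{Forr93}
\begin{equation}\label{def:Bes}
K_{\nu}^{\Bes}(x,y):=\frac{J_{\nu}(\sqrt{x})\sqrt{y}J_{\nu}'(\sqrt{y})-J_{\nu}(\sqrt{y})\sqrt{x}J_{\nu}'(\sqrt{x})}{2(x-y)}, \qquad x,y>0.
\end{equation}
When $\nu$ grows, the first points of this process move out to about $\nu^2$, and their fluctuations are described by the Airy kernel
\begin{equation}\label{def:KAi}
K^{\Ai}(x,y):=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}, \qquad x,y\in\mathbb{R}.
\end{equation}

The transition also governs the length of the longest increasing subsequence of a random permutation. The Poissonized distribution of this length is a Fredholm determinant of $K_\nu^{\Bes}$, and Borodin and Forrester \cite{BF03} used this fact to rederive the Poissonized limit law of Baik, Deift and Johansson \cite{BDJ}. Bornemann \cite{B23} obtained finite-size corrections to that law from an expansion of the kernel itself. For related Edgeworth expansions of matrix ensembles, see \cite{B24,FRS,LMZ}.

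In the notation of \cite{B23,YZ}, let
\begin{equation}\label{def:h}
h_{\nu}:=2^{-\frac13}\nu^{-\frac23}, \qquad \phi_{\nu}(x):=\nu^2(1-h_{\nu}x)^2,
\end{equation}
and
\begin{equation}\label{def:hatK}
\hat K_{\nu}^{\Bes}(x,y):=\sqrt{\phi_{\nu}'(x)\phi_{\nu}'(y)}\,K_{\nu}^{\Bes}(\phi_{\nu}(x),\phi_{\nu}(y)), \qquad x,y<h_\nu^{-1}.
\end{equation}
We give a new proof of the following result.

\begin{theorem}[Yao and Zhang {\cite[Theorem 1.1]{YZ}}]\label{th:1}
There are kernels
\begin{equation}\label{def:Kj}
K_j(x,y)=\sum_{\kappa,\lambda\in\{0,1\}}p_{j,\kappa\lambda}(x,y)\Ai^{(\kappa)}(x)\Ai^{(\lambda)}(y), \qquad j\ge1,
\end{equation}
with polynomial coefficients $p_{j,\kappa\lambda}$, such that for every integer $\mathfrak m\ge0$ and every $t_0\in\mathbb R$,
\begin{equation}\label{h-s}
\hat K_{\nu}^{\Bes}(x,y)=K^{\Ai}(x,y)+\sum_{j=1}^{\mathfrak m}K_j(x,y)h_{\nu}^j+h_{\nu}^{\mathfrak m+1}\cdot\Boh\big(e^{-(x+y)}\big), \qquad h_\nu\to0^+,
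\end{equation}
uniformly for $t_0\le x,y<h_{\nu}^{-1}$. Each derivative $\partial_x^k\partial_y^l$ of the remainder obeys an estimate of the same form in the same range. The first two kernels are
\begin{align}
10K_1(x,y)&=-3(x^2+xy+y^2)\Ai(x)\Ai(y)+2\big(\Ai(x)\Ai'(y)+\Ai'(x)\Ai(y)\big)\nonumber\\
&\quad+3(x+y)\Ai'(x)\Ai'(y),\label{def:K1}\\
1400K_2(x,y)&=\big(56-235(x^3+y^3)-319xy(x+y)\big)\Ai(x)\Ai(y)\nonumber\\
&\quad+\big(63(x^4+x^3y-x^2y^2-xy^3-y^4)-55x+239y\big)\Ai(x)\Ai'(y)\nonumber\\
&\quad+\big(63(y^4+xy^3-x^2y^2-x^3y-x^4)-55y+239x\big)\Ai'(x)\Ai(y)\nonumber\\
&\quad+\big(340(x^2+y^2)+256xy\big)\Ai'(x)\Ai'(y).\label{def:K2}
\end{align}
\end{theorem}

The arXiv version of \cite{YZ} has $235(x^2+y^2)$ in the first line of \eqref{def:K2}. The calculation in Appendix \ref{ap:A} shows that this is a misprint for $235(x^3+y^3)$.

Bornemann \cite{B23} proved the theorem for $\mathfrak m\le100$ and conjectured the general case. He inserted a uniform version of Olver's expansion of $J_\nu$ \cite{Olver52} into \eqref{def:Bes}, and checked by computer that certain polynomials in the numerator are divisible by $x-y$. Yao and Zhang \cite{YZ} settled the conjecture by a steepest descent analysis of a Riemann--Hilbert (RH) problem. They treat several ranges of $(x,y)$ separately and obtain the divisibility from a combinatorial identity for the derivatives of $\Ai$. More recently, Liu, Mao and Zhang \cite{LMZ} proved analogous expansions for unitary ensembles, again by RH analysis, with the divisibility supplied by a Wronskian identity. As explained in \cite{B23,YZ}, Theorem \ref{th:1} and \cite[Theorem 2.1]{B23} together give a full expansion of the hard-edge gap probability around the Tracy--Widom distribution.

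The proof below uses no RH problem, no large-order asymptotics of Bessel functions and no divisibility argument. In Section \ref{sec:MB} we write $\hat K_\nu^{\Bes}$ as a double integral over one fixed vertical line. In Section \ref{sec:asy} we show that the integrand is smooth in $\sqrt{h_\nu}$ up to $h_\nu=0$, with one bound for the whole range $t_0\le x<h_\nu^{-1}$. Section \ref{sec:proof} then obtains \eqref{h-s} from Taylor's theorem. It also shows that the Taylor series is the conjugate of $K^{\Ai}$ by a formally unitary series of differential operators, which gives \eqref{def:Kj}.

Several ingredients are well known. The double integral is, up to a change of variables, the simplest Meijer G-kernel of Kuijlaars and Zhang \cite{KZ}; see also \cite{CZ}. Deriving Airy limits from contour integrals is standard, and a straight contour is used in \cite[Appendix A]{Tierz} to get exponentially weighted bounds for Bessel functions. The two commutator identities behind Lemma \ref{lem:comm} go back to Tracy and Widom \cite{TWAiry}. What we add is the all-order estimate of Section \ref{sec:asy} and the use of unitarity in Section \ref{sec:proof}.

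\begin{notation}
We keep the following conventions.
\begin{itemize}
\item The parameters $\eps$ and $h$ are always related by $h=\eps^2/2$, and $|\eps|\le1/4$. For $\eps>0$ we put $\nu=2\eps^{-3}$, so that $h=h_\nu$.
\item $\Sigma$ is the line $\Re s=2$, oriented upwards.
\item The Taylor series at $\eps=0$ of a smooth even function of $\eps$ is written as a formal power series in $h$, and is indicated by the sign $\sim$.
\end{itemize}
\end{notation}

\section{A Mellin--Barnes representation of the Bessel kernel}\label{sec:MB}
We start from the classical formulas (see \cite[(2.2)]{TWBessel} and \cite[(4.5)]{TWAiry})
\begin{equation}\label{eq:int}
K_\nu^{\Bes}(x,y)=\frac12\int_0^1J_\nu(r\sqrt x)J_\nu(r\sqrt y)\,r\ud r, \qquad
K^{\Ai}(x,y)=\int_0^\infty\Ai(x+r)\Ai(y+r)\ud r.
\end{equation}
Inserting Airy's integral $\Ai(x)=\frac1{2\pi\ii}\int_\Sigma e^{s^3/3-xs}\ud s$ into the second one gives
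\begin{equation}\label{eq:doubleAi}
K^{\Ai}(x,y)=\frac1{(2\pi\ii)^2}\int_\Sigma\int_\Sigma\frac{e^{s^3/3-xs}\,e^{t^3/3-yt}}{s+t}\ud s\ud t.
\end{equation}
For the first one we use Weber's integral \cite[Formula 10.22.43]{DLMF},
\[
\int_0^\infty z^{-p}J_\nu(z)\ud z=2^{-p}\,\frac{\Gamma\big(\frac{\nu+1-p}2\big)}{\Gamma\big(\frac{\nu+1+p}2\big)}, \qquad 1<\Re p<\nu+1.
\]
In this strip the integral converges absolutely, and for fixed $\nu$ its value is $\Boh(|p|^{-\Re p})$ on vertical lines. Hence Mellin inversion applies. As $1<2/h\le\nu/2$, we may take $p=s/h$ with $s\in\Sigma$, and obtain for $z>0$
\begin{equation}\label{eq:MB}
\nu hJ_\nu(\nu z)=\frac1{2\pi\ii}\int_\Sigma G(s)z^{\frac sh-1}\ud s, \qquad
G(s):=\Big(\frac\nu2\Big)^{\frac sh}\,\frac{\Gamma\big(\frac{\nu+1}2-\frac s{2h}\big)}{\Gamma\big(\frac{\nu+1}2+\frac s{2h}\big)}.
\end{equation}
With $a=1-hx$ and $b=1-hy$, formulas \eqref{def:hatK} and \eqref{eq:int} say that
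\[
\hat K_\nu^{\Bes}(x,y)=\nu^2h\sqrt{ab}\int_0^1J_\nu(\nu ar)J_\nu(\nu br)\,r\ud r.
\]
We insert \eqref{eq:MB} twice. All integrals converge absolutely, and $\int_0^1r^{(s+t)/h-1}\ud r=h/(s+t)$. Therefore
\begin{equation}\label{eq:double}
\hat K_\nu^{\Bes}(x,y)=\frac1{(2\pi\ii)^2}\int_\Sigma\int_\Sigma\frac{W(x,s;\eps)W(y,t;\eps)}{s+t}\ud s\ud t, \qquad x,y<h^{-1},
\end{equation}
where
\begin{equation}\label{def:W}
W(x,s;\eps):=G(s)(1-hx)^{\frac sh-\frac12}.
\end{equation}

\section{Asymptotic analysis of $W$ with large $\nu$}\label{sec:asy}
In this section we extend $W$ smoothly to $\eps=0$ and bound its derivatives.

\subsection{The gamma quotient}
\begin{lemma}\label{lem:G}
For $s\in\Sigma$ we have $G(s)=e^{\Phi(s;\eps)}$, where $\Phi$ extends to a smooth even function of $\eps\in[-\frac14,\frac14]$ with the following properties.
\begin{itemize}
\item[\rm (a)] For each $n\ge0$, $\partial_\eps^n\Phi(s;\eps)=\Boh(|s|^{n+3})$, uniformly in $s$ and $\eps$.
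\item[\rm (b)] $\Phi(s;\eps)\sim s^3/3+\sum_{j\ge1}\varphi_j(s)h^j$, where the $\varphi_j$ are odd real polynomials.
\item[\rm (c)] $|e^{\Phi(2+\ii\tau;\eps)}|\le C(1+2h\tau^2)^{-1/h}$ for $\tau\in\mathbb R$ and $\eps\ne0$, with an absolute constant $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Gauss's formula for $\psi=\Gamma'/\Gamma$ \cite[Formula 5.9.12]{DLMF} and Frullani's integral read
\[
\psi(z)=\int_0^\infty\Big(\frac{e^{-t}}t-\frac{e^{-zt}}{1-e^{-t}}\Big)\ud t\quad(\Re z>0), \qquad
\ln\frac\nu2=\int_0^\infty\frac{e^{-t}-e^{-\nu t/2}}t\ud t.
\]
By subtraction,
\[
\ln\frac\nu2-\psi\Big(\frac{\nu+1}2+\zeta\Big)=\int_0^\infty\Big(\frac{e^{-\zeta t}}{2\sinh(t/2)}-\frac1t\Big)e^{-\nu t/2}\ud t, \qquad |\Re\zeta|\le\frac\nu4.
\]
Integrate over $\zeta$ from $-s/(2h)$ to $s/(2h)$ and put $t=\eps^3r$. This gives $G=e^\Phi$ with
\begin{equation}\label{eq:Phi1}
\Phi(s;\eps)=\int_0^\infty\Big(\frac{\sinh(\eps sr)}{\sinh(\eps hr)}-\frac sh\Big)e^{-r}\,\frac{\mathrm dr}r.
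\end{equation}
Write $\sinh z=z+z^3Q(z)$, where $Q(z)=\frac12\int_0^1(1-\theta)^2\cosh(\theta z)\ud\theta$. Then \eqref{eq:Phi1} becomes
\begin{equation}\label{eq:Phi2}
\Phi(s;\eps)=2\int_0^\infty\big(s^3Q(\eps sr)-sh^2Q(\eps hr)\big)\frac{\eps hr}{\sinh(\eps hr)}\,re^{-r}\ud r,
\end{equation}
which is defined for all $|\eps|\le1/4$ and is even in $\eps$. We have $|Q^{(n)}(z)|\le e^{|\Re z|}$, and every derivative of $z/\sinh z$ is bounded on $\mathbb R$. So the $n$-th $\eps$-derivative of the integrand in \eqref{eq:Phi2} is $\Boh(|s|^{n+3}(1+r)^{n+1}e^{-r/2})$. This proves smoothness and (a). At $\eps=0$ that derivative is an odd real polynomial in $s$, because $Q$ is even. Together with $Q(0)=1/6$, this proves (b).

For (c) we may take $\eps>0$. Since $(\sinh z)/z$ increases for $z>0$, we see from \eqref{eq:Phi1} that
\begin{align*}
\Phi(2;\eps)-\Re\Phi(2+\ii\tau;\eps)&=\int_0^\infty\frac{\sinh(2\eps r)}{\sinh(\eps hr)}\big(1-\cos(\eps\tau r)\big)e^{-r}\,\frac{\mathrm dr}r\\
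&\ge\frac2h\int_0^\infty\big(1-\cos(\eps\tau r)\big)e^{-r}\,\frac{\mathrm dr}r=\frac1h\ln(1+2h\tau^2).
\end{align*}
Finally, $\Phi(2;\eps)$ is bounded by (a).
\end{proof}

\subsection{A uniform estimate}
For $hx<1$, let
\begin{equation}\label{def:xi}
\xi=\xi(x;h):=\int_0^x\frac{\mathrm dv}{1-hv}, \qquad \xi':=\partial_x\xi=\frac1{1-hx}=e^{h\xi}.
\end{equation}
Then \eqref{def:W} takes the form
\begin{equation}\label{eq:W}
W(x,s;\eps)=e^{\Phi(s;\eps)-(s-h/2)\xi}=\sqrt{\xi'}\,e^{\Phi(s;\eps)-s\xi}.
\end{equation}
This extends $W$ to a smooth function of $(x,\eps)$ which is even in $\eps$, with $W(x,s;0)=e^{s^3/3-xs}$.

\begin{proposition}\label{pro:W}
Given $t_0\in\mathbb R$ and integers $k,n\ge0$, there are constants $C,\eps_0>0$ such that
\[
\big|\partial_x^k\partial_\eps^nW(x,s;\eps)\big|\le C|s|^{-2}e^{-x}
\]
whenever $s\in\Sigma$, $|\eps|\le\eps_0$, $x\ge t_0$ and $hx<1$.
\end{proposition}
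\begin{proof}
By continuity we may assume $\eps\ne0$. Put $\rho=(1+|x|)/(1-hx)$, so that $\rho\ge1$. The formula $\partial_h^j\xi=j!\int_0^xv^j(1-hv)^{-j-1}\ud v$ shows that, for $x\ge t_0$, the function $\xi$ and each of its derivatives in $(x,\eps)$ are bounded by a constant times a power of $\rho$. Now $\partial_x^k\partial_\eps^nW$ is $W$ times a polynomial in the derivatives of $\Phi-(s-h/2)\xi$. By Lemma \ref{lem:G}(a) and (c), there is therefore an integer $M=M(k,n)\ge2$ such that, with $s=2+\ii\tau$,
\[
\big|\partial_x^k\partial_\eps^nW\big|\le C\Big[|s|^M(1+2h\tau^2)^{-\frac1h}\Big]\Big[(1+|x|)^M(1-hx)^{\frac2h-M}\Big].
\]
Let $h\le1/M$. Bernoulli's inequality gives $(1+2h\tau^2)^{1/h}\ge(1+2\tau^2/M)^M$, so the first bracket is $\Boh(|s|^{-M})$. From $1-hx\le e^{-hx}$ and $hx<1$ we get $(1-hx)^{2/h-M}\le e^{M-2x}$, so the second bracket is $\Boh(e^{-x})$ for $x\ge t_0$.
\end{proof}

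\section{Proof of Theorem \ref{th:1}}\label{sec:proof}
Denote the right-hand side of \eqref{eq:double} by $\mathcal K(x,y;\eps)$, now also for $\eps\le0$. It is even in $\eps$, and $\mathcal K(x,y;0)=K^{\Ai}(x,y)$ by \eqref{eq:doubleAi}. Fix $k,l,n\ge0$. Since $|s+t|\ge4$, Proposition \ref{pro:W} allows us to differentiate under the integral sign for small $|\eps|$, and gives
\begin{equation}\label{eq:bound}
\big|\partial_x^k\partial_y^l\partial_\eps^n\mathcal K(x,y;\eps)\big|\le Ce^{-(x+y)}, \qquad x,y\ge t_0,\quad hx<1,\quad hy<1.
\end{equation}
These conditions on $x$ and $y$ persist when $|\eps|$ decreases. We may thus apply Taylor's theorem in $\eps$ to $\partial_x^k\partial_y^l\mathcal K$ on $[0,\sqrt{2h_\nu}]$, and bound the remainder by \eqref{eq:bound} with $n=2\mathfrak m+2$. The odd terms vanish, so we obtain \eqref{h-s} and all its derivatives, with
\[
K_j(x,y):=\frac{2^j}{(2j)!}\,\partial_\eps^{2j}\mathcal K(x,y;0).
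\]

We next show that these kernels have the form \eqref{def:Kj}. Let $\mathcal F$ be the space of all kernels of that form. Let $\mathcal D$ be the algebra of differential operators in one variable with real polynomial coefficients. It carries the formal adjoint, determined by $x^*=x$, $\partial^*=-\partial$ and $(DE)^*=E^*D^*$. We write $D_x$ and $D_y$ for the action of $D\in\mathcal D$ on the first and the second variable of a kernel. Both preserve $\mathcal F$, since $\Ai''(x)=x\Ai(x)$.

\begin{lemma}\label{lem:comm}
For every $D\in\mathcal D$, we have $D_yK^{\Ai}\equiv D^*_xK^{\Ai}$ modulo $\mathcal F$.
\end{lemma}
\begin{proof}
For the generators $x$ and $\partial$ of $\mathcal D$ this holds by \eqref{def:KAi} and \eqref{eq:int}, which give
\[
(x-y)K^{\Ai}=\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y), \qquad (\partial_x+\partial_y)K^{\Ai}=-\Ai(x)\Ai(y).
\]
The claim is linear in $D$. If it holds for $D$ and $E$, then
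\[
D_yE_yK^{\Ai}\equiv D_yE_x^*K^{\Ai}=E_x^*D_yK^{\Ai}\equiv E_x^*D_x^*K^{\Ai},
\]
so it holds for $DE$.
\end{proof}

\begin{lemma}\label{lem:U}
There is a formal power series $U\in\mathcal D[[h]]$, independent of $s$, such that
\[
W(x,s;\eps)\sim Ue^{s^3/3-xs} \qquad\text{and}\qquad UU^*=1.
\]
\end{lemma}
\begin{proof}
By \eqref{def:xi}, $\xi-x\sim\sum_{j\ge1}h^jx^{j+1}/(j+1)$. Expanding in $h$, we define two elements of $\mathcal D[[h]]$ by
\begin{equation}\label{def:VB}
V:=\sqrt{\xi'}\,\sum_{n\ge0}\frac{(\xi-x)^n}{n!}\,\partial^n, \qquad
B:=\exp\Big(\sum_{j\ge1}\varphi_j(-\partial)h^j\Big),
\end{equation}
and set $U:=VB$. For every smooth $f$ we have $\sqrt{\xi'}f(\xi)\sim Vf$, and Lemma \ref{lem:G}(b) gives $e^{\Phi(s;\eps)-xs}\sim Be^{s^3/3-xs}$. The first claim now follows from \eqref{eq:W}.

As the $\varphi_j$ are odd, the exponent in $B$ changes sign under the adjoint. Hence $B^*B=1$. For real $f_1,f_2\in C_c^\infty(\mathbb R)$, a change of variables gives
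\[
\int\xi'f_1(\xi)f_2(\xi)\ud x=\int f_1f_2\ud x.
\]
For small $h$ the integrand on the left is supported in a fixed compact set, so we may expand it in $h$. This yields $\int f_1\,V^*Vf_2\ud x=\int f_1f_2\ud x$, that is, $V^*V=1$. Thus $U^*U=1$. Since $U$ has constant term $1$, it is invertible in $\mathcal D[[h]]$, and so $UU^*=1$ as well.
\end{proof}

The $K_j$ are obtained by differentiating \eqref{eq:double} under the integral sign at $\eps=0$. Hence \eqref{eq:doubleAi} and the two lemmas give, coefficient by coefficient,
\begin{equation}\label{eq:key}
K^{\Ai}+\sum_{j\ge1}K_jh^j=U_xU_yK^{\Ai}\equiv U_xU_x^*K^{\Ai}=K^{\Ai}\pmod{\mathcal F}.
\end{equation}
Therefore $K_j\in\mathcal F$ for all $j\ge1$, which is \eqref{def:Kj}. The explicit kernels \eqref{def:K1} and \eqref{def:K2} are computed in Appendix \ref{ap:A}, and with that the theorem is proved. \qed

\begin{remark}
Bornemann suggested that a hidden symmetry lies behind the divisibility he observed; see the discussion in \cite[Section 1]{YZ}. In the proof above this role is played by $UU^*=1$. The factor $V$ is unitary because it is a change of variable. The factor $B$ is unitary because $G(s)G(-s)=1$, which is the classical Mellin form of the unitarity of the Hankel transform \cite[Chapter VIII]{Titchmarsh}.
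\end{remark}

\appendix
\section{Calculation of $K_1$ and $K_2$}\label{ap:A}
The coefficients in \eqref{h-s} are unique and continuous, so it suffices to find them for fixed $x\ne y$. Put
\[
u(x):=\nu hJ_\nu(\nu(1-hx)), \qquad w(x):=(1-hx)u'(x).
\]
With $a=1-hx$, $b=1-hy$ and $\nu^2h^3=1/2$, definitions \eqref{def:Bes} and \eqref{def:hatK} become
\begin{equation}\label{eq:uw}
\hat K_\nu^{\Bes}(x,y)=\frac{2\sqrt{ab}}{a+b}\cdot\frac{u(x)w(y)-w(x)u(y)}{x-y}, \qquad
\frac{2\sqrt{ab}}{a+b}=1-\frac{(x-y)^2}8h^2+\Boh(h^3).
\end{equation}
By \eqref{eq:MB}, $u=\frac{\sqrt{\xi'}}{2\pi\ii}\int_\Sigma W\ud s$. Proposition \ref{pro:W} and Lemma \ref{lem:U} then show that $u$ has the expansion $\sqrt{\xi'}\,VB\,\Ai$, which may be differentiated in $x$. With $A:=B\,\Ai$, this reads
\[
u=A+\Big(xA+\frac{x^2}2A'\Big)h+\Big(x^2A+\frac{5x^3}6A'+\frac{x^4}8A''\Big)h^2+\Boh(h^3).
\]
Inserting $Q(z)=\frac1{3!}+\frac{z^2}{5!}+\frac{z^4}{7!}+\cdots$ into \eqref{eq:Phi2} gives $\varphi_1(s)=\frac15s^5$ and $\varphi_2(s)=\frac4{21}s^7-\frac13s$, whence
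\[
A=\Ai-\frac15\Ai^{(5)}h+\Big(\frac1{50}\Ai^{(10)}-\frac4{21}\Ai^{(7)}+\frac13\Ai'\Big)h^2+\Boh(h^3).
\]
The Airy equation yields
\begin{align*}
\Ai^{(5)}&=4x\Ai+x^2\Ai', & \Ai^{(6)}&=(x^3+4)\Ai+6x\Ai',\\
\Ai^{(7)}&=9x^2\Ai+(x^3+10)\Ai', & \Ai^{(10)}&=(x^5+100x^2)\Ai+(20x^3+80)\Ai'.
\end{align*}
Collecting terms, we find
\[
\begin{pmatrix}u\\w\end{pmatrix}
=\left[I+\frac h{10}\begin{pmatrix}2x&3x^2\\3x^3+2&-2x\end{pmatrix}
+\frac{h^2}{1400}\begin{pmatrix}63x^5+120x^2&340x^3+40\\235x^4&63x^5+20x^2\end{pmatrix}\right]
\begin{pmatrix}\Ai\\\Ai'\end{pmatrix}+\Boh(h^3).
\]
The first row agrees with Olver's expansion \cite{Olver52}, \cite[Formula 10.19.8]{DLMF}. The numerator $u(x)w(y)-w(x)u(y)$ in \eqref{eq:uw} therefore has the following coefficients:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & h/10 & h^2/1400\\ \hline
\Ai(x)\Ai(y) & -3(x^3-y^3) & 56(x-y)-235(x^4-y^4)-84xy(x^2-y^2)\\
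\Ai(x)\Ai'(y) & 2(x-y) & 63(x^5-2x^3y^2+y^5)+(x-y)(120x+64y)\\
\Ai'(x)\Ai'(y) & 3(x^2-y^2) & 340(x^3-y^3)-84xy(x-y)
\end{array}
\]
Those of $\Ai'(x)\Ai(y)$ follow by antisymmetry. Dividing the $h$ column by $x-y$ gives \eqref{def:K1}. Dividing the $h^2$ column by $x-y$ and adding the contribution
\[
-175(x-y)\big(\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)\big)
\]
of the prefactor in \eqref{eq:uw} gives \eqref{def:K2}.

\end{document}
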